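# Tibăr's exact sequence for non-isolated singularities from one Morse function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tibăr's theorem computes the homology of the Milnor fibre of a function with arbitrary singularities, on a space of maximal rectified homological depth, from a nearby hyperplane slice. We prove it with one explicit exhaustion function. The proof covers integral homology, integral cohomology and both monodromies. It uses no polar curve, Cerf diagram, bouquet theorem or sheaf theory.

## 1. The theorem and its earlier proofs

Homology and cohomology have integer coefficients, and $\tilde H_{-1}(\emptyset)=\mathbb Z$.

Let $(X,0)\subset(\mathbb C^m,0)$ be a complex analytic germ. Let $f:(X,0)\to(\mathbb C,0)$ be holomorphic, and extend it to a neighbourhood of $0$ in $\mathbb C^m$. We allow $f=0$. Put $X_0=X\cap f^{-1}(0)$.

Fix a complex analytic Whitney stratification of $X$ that satisfies Thom's condition $a_f$ and in which $\{0\}$ and $X_0$ are unions of strata [Hi]. Write $T_p$ for the tangent space at $p$ to the stratum through $p$. A function $g$ is *critical* at $p$ if $dg|T_p=0$.

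The depth condition $\mathrm{rHd}(X)\ge n+1$ means that

$$H_k(X,X\setminus\{p\})=0\quad\text{for all }p\in X\text{ and }k\le n+\dim_{\mathbb C}T_p. \tag{$**$}$$

It does not depend on the Whitney stratification; see [HL] and [Sc, Definition 6.0.4].

Let $l$ be a generic linear form. The only property we need is that $l$ has no critical point on $X_0\setminus\{0\}$ near $0$. Put $r(z)=\|z\|$. For $0<\gamma\ll\eta\ll\varepsilon\ll1$ define

$$B=X\cap\{r\le\varepsilon,\ |l|\le\eta,\ |f|\le\gamma\},$$

$$F=B\cap\{f=\gamma\},\qquad F'_D=B\cap\{l=\eta\},\qquad F'=F\cap F'_D .$$

Thus $F$ is the Milnor fibre of $f$. Moving the value $\gamma$ round its circle gives the monodromy $h$. Moving $\eta$ round its circle gives the $l$-monodromy.

**Theorem** (Tibăr [T1, Theorem 2.2]). *Suppose that $X$ has pure dimension $n+1$ and satisfies $(**)$. Then there are exact sequences*

$$0\to\tilde H_n(F)\to\tilde H_n(F\cup F'_D)\to H_n(F'_D,F')\to\tilde H_{n-1}(F)\to0,$$

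$$0\to\tilde H^{n-1}(F)\to H^n(F'_D,F')\to\tilde H^n(F\cup F'_D)\to\tilde H^n(F)\to0,$$

*and, for all $j\ge1$, natural isomorphisms*

$$\tilde H_{n-j-1}(F)\cong H_{n-j}(F'_D,F'),\qquad \tilde H^{n-j-1}(F)\cong H^{n-j}(F'_D,F').$$

*All these maps commute with both monodromies.*

The difficulty is to show that

$$Z:=F\cup F'_D$$

has no reduced homology below degree $n$. I know two earlier approaches.

**The geometric proof** [T1] builds $Z$ from $F'_D$ by attaching thimbles at the points where the polar curve of $(l,f)$ meets $F$. It slides a disc along the Cerf diagram, following Lê and [T2], to identify some of these thimbles with those that build the complex link of $X$. It then applies the Hamm–Lê bouquet theorem for complex links [HL].

**The sheaf-theoretic proof** is the shortest I know. See Massey [M1, M2] and, under exactly the hypothesis $(**)$, Maxim–Păunescu–Tibăr [MPT]. Up to a shift, the complex of iterated vanishing cycles $\varphi_l\varphi_f\mathbb Z_X$ is strongly perverse and supported at $0$. Its stalk, which computes $H^*(B,Z)$, is therefore concentrated in one degree.

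In that proof the difficulty lies in a quoted theorem: vanishing cycles are exact for the perverse $t$-structure and for its dual [Sc, Theorem 6.0.2]. The proof of that theorem in [MS] starts from stratified Morse theory. It also needs vanishing theorems for constructible complexes, the constructibility and the stalks and costalks of nearby cycles, and two distinguished triangles.

**What is new** here is the proof. We observe that $Z$ is a single hypersurface in $B$, namely the zero set of $(\gamma-f)^N(\eta-l)$. Moving $(l,f)$ straight towards $(\eta,\gamma)$ decreases the modulus of this function and also leads into the box. So the boundary of the box contributes no critical points, and the classical Morse-theoretic proof of the Lefschetz hyperplane theorem applies directly to $Z$.

No Lefschetz or bouquet theorem is quoted. Even the connectivity of complex links is proved along the way, as the case $f=0$.

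The Morse-theoretic method is that of Thom, Andreotti–Frankel [AF] and Bott [Bo]. Induction through complex links comes from [GM]. The box and Lemma 1 are standard and go back to Lê [Lê]. The terms $\beta$ in §3 are the penalty functions familiar from constrained optimisation.

## 2. Standard tools and the choice of radii

Besides the curve selection lemma, we use four general facts.

**(A) Triangulation** [Sh, Chapter II]. Finitely many compact subanalytic sets can be triangulated simultaneously. In particular they are neighbourhood retracts, and excision holds for their unions. If $g\ge0$ is a continuous subanalytic function on such a set, then $\{g=0\}\hookrightarrow\{g\le t\}$ is a homotopy equivalence for all small $t>0$.

**(B) Thom's first isotopy lemma** [GM, I.1.5]. A proper smooth map from a Whitney stratified set to a manifold that is submersive on each stratum is locally trivial, by trivialisations that preserve strata.

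**(C) Stratified Morse theory** [GM, I.2.2, I.3, II.2–3]. Let $Y$ be a closed, Whitney stratified, complex analytic subset of an open set $M\subset\mathbb C^m$. Every proper smooth function on $M$ can be approximated in the strong $C^2$ topology by a function $\psi$ that is Morse on $Y$. Let $a<b$ be regular values, and write $Y_{\le a}=Y\cap\{\psi\le a\}$. If there is no critical point between these levels, then $H_*(Y_{\le b},Y_{\le a})=0$. If there is exactly one, of index $\lambda$ on a stratum $S$, then

$$H_k(Y_{\le b},Y_{\le a})\cong\tilde H_{k-\lambda-1}(L_S).$$

Here $L_S$ is the complex link of $S$, that is, the Milnor fibre of a generic linear form on a normal slice to $S$.

**(D) Stein spaces** [Ha]. A Stein space of dimension at most $d$ has the homotopy type of a CW complex of dimension at most $d$.

Put $K_p=T_p\cap\ker df$.

**Lemma 1.** *For $0<\gamma\ll\eta\ll\varepsilon\ll1$ the box $B$ is contractible. Moreover, at every $p\in X$ with $r\le2\varepsilon$, $|l|\le2\eta$, $|f|\le2\gamma$:*

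1. *$df:T_p\to\mathbb C$ is onto if $f\neq0$;*
2. *$(dr,dl):K_p\to\mathbb R\times\mathbb C$ is onto if $r\ge\varepsilon/2$;*
3. *$dl:K_p\to\mathbb C$ is onto if $|l|\ge\eta/2$.*

*Proof.* Apply (A) to $r$, $|l|$ and $|f|$ in turn. This shows that the inclusions

$$\{0\}\subset B\cap\{f=l=0\}\subset B\cap\{f=0\}\subset B$$

are homotopy equivalences.

For small $\varepsilon$, curve selection gives (1). It also shows that spheres of radius at most $2\varepsilon$ are transverse to the manifolds $S\cap\{l=0\}$, for all strata $S\subset X_0\setminus\{0\}$. So (2) holds on the compact set $X_0\cap\{l=0,\ \varepsilon/2\le r\le2\varepsilon\}$. By the choice of $l$, (3) holds on the compact set $X_0\cap\{r\le2\varepsilon,\ |l|\ge\eta/2\}$.

Whitney's condition (a) and condition $a_f$ say that if $p_i\to p\in X_0$, then every limit of the spaces $K_{p_i}$ contains $K_p=T_p$. Surjectivity therefore persists on neighbourhoods in $X$ of these two compact sets. Take $\eta$ small, and then $\gamma$ small. ∎

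From now on we divide $r,l,f$ by $\varepsilon,\eta,\gamma$ respectively, so that all three radii equal $1$. Put

$$\mu=\max(r,|l|,|f|),\qquad \Omega=\{\mu<2\}\subset\mathbb C^m,\qquad U=X\cap\Omega.$$

Then $B=X\cap\{\mu\le1\}$.

## 3. The function

Choose a smooth function $\beta:[0,2)\to[0,\infty)$ that vanishes on $[0,1]$, has positive derivative on $(1,2)$, and tends to $\infty$ at $2$. For an integer $N\ge1$ put

$$G=(1-f)^N(1-l),\qquad \Phi=|G|^2+\beta(r)+\beta(|l|)+\beta(|f|).$$

The function $\Phi:\Omega\to[0,\infty)$ is smooth and proper, and its zero set in $U$ is exactly $Z$. On $\{\mu<1\}$ the function $\log\Phi=\log|G|^2$ is pluriharmonic.

**Lemma 2.** *For large $N$, every critical point of $\Phi$ on $U\setminus Z$ has $\mu<1/2$.*

*Proof.* Let $p\in U\setminus Z$ with $\mu(p)\ge1/2$. A summand of $\Phi$ that vanishes at $p$ has a minimum there, so its derivative is zero. It therefore suffices to find $v\in T_p$ along which each summand that is positive at $p$ has negative derivative.

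Note that a complex number $w$ with $|w|>1$, moving with velocity $1-w$, has strictly decreasing modulus, because $\operatorname{Re}\big(\bar w(1-w)\big)<0$.

*Case 1: $r\ge1/2$ or $|l|\ge1/2$.* By Lemma 1 there is $v\in T_p$ with

$$dl(v)=1-l,\qquad df(v)=1-f\ \text{ if }f\ne0,\qquad dr(v)=-1\ \text{ if }r\ge1/2.$$

If $f(p)=0$, then $df(v)=0$, since the stratum of $p$ lies in $X_0$. Every positive $\beta$-term has negative derivative along $v$. So does $|G|^2$ if it is positive, because $dG(v)$ equals $-(N+1)G$ or $-G$.

*Case 2: otherwise.* Then $p$ lies in the compact set

$$X\cap\{r\le1/2,\ |l|\le1/2,\ 1/2\le|f|\le2\}.$$

On this set the norm of $df|T_p$ has a positive lower bound, by Lemma 1(1) and Whitney's condition (a). So there is $v\in T_p$ with $df(v)=1-f$ and $|dl(v)|\le C$, where $C$ is independent of $p$ and $N$.

The terms $\beta(r)$ and $\beta(|l|)$ vanish at $p$. The term $\beta(|f|)$ has negative derivative along $v$ if it is positive. Finally,

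$$dG(v)=-\Big(N+\frac{dl(v)}{1-l}\Big)G,$$

and the bracket has positive real part once $N>2C$. ∎

Fix such an $N$.

## 4. The homology of $Z$

The next statement needs no assumption on the dimension of $X$.

**Proposition 3.** *If $X$ satisfies $(**)$ for an integer $n$, then $\tilde H_k(Z)=0$ for $k<n$.*

*Proof.* We use induction on $n$, for all $X$, $f$ and $l$ at once. For $n<0$ there is nothing to prove.

Let $S$ be a stratum of dimension $d\ge1$, with normal slice $X'$. By (B), $X$ is locally $X'\times\mathbb R^{2d}$, so $X'$ satisfies $(**)$ with $n-d$ in place of $n$. For the zero function on $X'$, the set $Z$ is the complex link $L_S$. The induction hypothesis gives

$$\tilde H_k(L_S)=0\quad\text{for }k<n-d. \tag{1}$$

**Perturbing to a Morse function.** Let

$$M=\{z\in\Omega: z\ne0,\ \Phi(z)>0\},\qquad Y=X\cap M=U\setminus(Z\cup\{0\}).$$

All strata of $Y$ have positive dimension. Take a smooth function $\chi\ge0$ with compact support in $\{\mu<1\}$ that equals $1$ near $\{\mu\le1/2\}$. For $\delta>0$ put

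$$\psi=\log\Phi-\delta\,\chi\cdot(r^2+\log r).$$

This function is proper on $M$. It tends to $-\infty$ at the zeros of $\Phi$, and to $+\infty$ at $0$ and at $\partial\Omega$. For small $\delta$ it has two properties:

- Its Levi form is negative definite on $M\cap\{\mu\le1/2\}$, because $r^2+\log r$ is strictly plurisubharmonic.
- It has no critical point on $Y\cap\{\mu\ge1/2\}$. This follows from Lemma 2: on this set the perturbation has compact support, and by Whitney's condition (a) being non-critical is an open condition.

Both properties are open in the strong $C^2$ topology. By (C), after changing $\psi$ by less than $1$, we may assume that it is also Morse on $Y$.

**The indices.** Consider a critical point on a stratum $S$ of dimension $d$, and let $Q$ be the Hessian of $\psi|S$ there. The Levi form at this point is negative definite, so $Q(v)+Q(iv)<0$ for $v\ne0$. If $Q\ge0$ on a real subspace $P$, then $P\cap iP=0$, and so $\dim_{\mathbb R}P\le d$. Hence the index $\lambda$ is at least $d$.

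By (1), $\tilde H_{k-\lambda-1}(L_S)=0$ for $k\le n$. Apply (C) at each critical value above a regular value $a$, and pass to the direct limit. This gives

$$H_k(Y,Y_{\le a})=0\quad\text{for }k\le n. \tag{2}$$

**Conclusion.** The set $V=Z\cup Y_{\le a}$ is a neighbourhood of $Z$ in $U$, and it shrinks to $Z$ as $a\to-\infty$. By (A) we can choose $a$ so that $Z$ is a retract of $V$.

By (2) and excision, $H_k(U\setminus\{0\},V)=0$ for $k\le n$. Condition $(**)$ at the origin says that $H_k(U,U\setminus\{0\})=0$ for $k\le n$. So for $k<n$ all three maps

$$\tilde H_k(Z)\to\tilde H_k(V)\to\tilde H_k(U\setminus\{0\})\to\tilde H_k(U)$$

are injective. Their composite is zero, because $Z\subset B\subset U$ and $B$ is contractible. Hence $\tilde H_k(Z)=0$. ∎

## 5. Proof of the theorem

**Exactness.** By Proposition 3 and universal coefficients,

$$\tilde H_k(Z)=0=\tilde H^k(Z)\quad\text{for }k<n. \tag{3}$$

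Now use $\dim X=n+1$. By Lemma 1, the analytic sets $U\cap\{l=1\}$ and $U\cap\{l=f=1\}$ have dimensions at most $n$ and $n-1$. Their intersections with $\{\mu<1+t\}$ are Stein. For small $t>0$ these intersections retract onto $F'_D$ and $F'$ respectively, by (A).

By (D), the homology and cohomology of $F'_D$ vanish above degree $n$, and those of $F'$ vanish above degree $n-1$. Therefore

$$H_{n+1}(F'_D,F')=0=H^{n+1}(F'_D,F'). \tag{4}$$

Excision identifies the homology and cohomology of $(Z,F)$ with those of $(F'_D,F')$. The long exact sequences of the pair $(Z,F)$ thus read

$$\cdots\to H_{k+1}(F'_D,F')\to\tilde H_k(F)\to\tilde H_k(Z)\to H_k(F'_D,F')\to\cdots,$$

$$\cdots\to H^k(F'_D,F')\to\tilde H^k(Z)\to\tilde H^k(F)\to H^{k+1}(F'_D,F')\to\cdots.$$

Substituting (3) and (4) gives both four-term sequences and all the stated isomorphisms.

**Monodromy.** Stratify the closed unit disc $\Delta$ by the point $1$, the rest of its boundary, and its interior. Stratify $(-\infty,1]$ by its endpoint and its interior. Let $\mathbb T=\{(s,t)\in\mathbb C^2:|s|=|t|=1\}$.

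By Lemma 1, for each fixed $(s,t)\in\mathbb T$ the map $(r^2,\,l/s,\,f/t)$ is transverse, on every stratum of $U$, to the product stratification of $(-\infty,1]\times\Delta\times\Delta$. Pulling back gives a Whitney stratification of $B\times\mathbb T$ whose strata project submersively to $\mathbb T$. In it the sets $\{f=t\}$ and $\{l=s\}$ are unions of strata. By (B), the triads

$$\big(B;\ B\cap\{f=t\},\ B\cap\{l=s\}\big)$$

form a locally trivial family over $\mathbb T$.

Transport round the two circles realises $h$ and the $l$-monodromy as homeomorphisms of the triad $(B;F,F'_D)$. The excision isomorphisms and the long exact sequences above are natural for such homeomorphisms. So every map in the theorem commutes with both monodromies. ∎

## References

[AF] A. Andreotti, T. Frankel, *The Lefschetz theorem on hyperplane sections*, Ann. of Math. 69 (1959), 713–717.

[Bo] R. Bott, *On a theorem of Lefschetz*, Michigan Math. J. 6 (1959), 211–216.

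[GM] M. Goresky, R. MacPherson, *Stratified Morse Theory*, Springer, 1988.

[Ha] H. A. Hamm, *Zum Homotopietyp Steinscher Räume*, J. Reine Angew. Math. 338 (1983), 121–135; see also ibid. 364 (1986), 1–9.

[HL] H. A. Hamm, Lê D. T., *Rectified homotopical depth and Grothendieck conjectures*, in The Grothendieck Festschrift II, Birkhäuser, 1990, 311–351.

[Hi] H. Hironaka, *Stratification and flatness*, in Real and Complex Singularities (Oslo 1976), Sijthoff and Noordhoff, 1977, 199–265.

[Lê] Lê D. T., *Some remarks on relative monodromy*, in Real and Complex Singularities (Oslo 1976), Sijthoff and Noordhoff, 1977, 397–403.

[M1] D. B. Massey, *Lê modules and traces*, arXiv:math/0410258.

[M2] D. B. Massey, *Vanishing vanishing cycles*, arXiv:math/0610296.

[MPT] L. Maxim, L. Păunescu, M. Tibăr, *The vanishing cohomology of non-isolated hypersurface singularities*, arXiv:2007.07064.

[MS] L. Maxim, J. Schürmann, *Constructible sheaf complexes in complex geometry and applications*, arXiv:2105.13069.

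[Sc] J. Schürmann, *Topology of Singular Spaces and Constructible Sheaves*, Birkhäuser, 2003.

[Sh] M. Shiota, *Geometry of Subanalytic and Semialgebraic Sets*, Birkhäuser, 1997.

[T1] M. Tibăr, *The vanishing neighbourhood of non-isolated singularities*, Israel J. Math. 157 (2007), 309–322; arXiv:math/0411572.

[T2] M. Tibăr, *Bouquet decomposition of the Milnor fibre*, Topology 35 (1996), 227–241.
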